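\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\mf}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mt}{\mathbb{T}^N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Stochastic mean curvature flow of graphs]{A short existence proof for a stochastic mean curvature flow of graphs}
\author{Claude}
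\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic graphs that move by mean curvature and are forced in normal direction by a white noise in time. Hofmanov\'a, R\"oger and von Renesse constructed weak martingale solutions for two-dimensional graphs with initial data of finite Dirichlet energy. We give a short proof of their theorem that is valid in every dimension. It uses one approximation, the Fourier--Galerkin scheme for the unregularized equation, and one estimate, for the Dirichlet energy. No artificial viscosity, evolution equation for the area, or infinite dimensional It\^o formula is needed.
\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow is the gradient flow of the area functional and the basic model for an interface driven by surface tension. General hypersurfaces develop singularities under this flow, which has led to weak formulations such as those of \cite{Brakke,CGG,ES1}. Graphs are better behaved and evolve smoothly for all times \cite{EH}.

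Random forcing was added to the model by Kawasaki and Ohta \cite{KO} to describe thermal fluctuations. The most elementary choice is to perturb the normal velocity by the Stratonovich differential of a single real Wiener process $W$. For the graph of a function $u$ on the torus $\mt=\R^N/\mathbb{Z}^N$ this gives
\begin{equation}\label{eq:strat}
\dif u=H(\nabla u)\diver\bigg(\frac{\nabla u}{H(\nabla u)}\bigg)\dif t+H(\nabla u)\circ\dif W,\qquad H(p)=\sqrt{1+|p|^2}.
\end{equation}
The drift degenerates for large slopes, and the noise depends nonlinearly on the gradient.

Equations of this type belong to the theory of stochastic viscosity solutions of Lions and Souganidis \cite{LS}. Energy methods were applied for $N=1$ by Es-Sarhir and von Renesse \cite{EvR}. For $N=2$ and initial data in $H^1$, weak martingale solutions were constructed by Hofmanov\'a, R\"oger and von Renesse \cite{HRR}. Their proof has three layers of approximation. It combines a gradient estimate with an area estimate that rests on the Gauss--Bonnet theorem, and identifies the limit by means of the Jakubowski--Skorokhod theorem, Young measures and densely defined local martingales. Dabrock, Hofmanov\'a and R\"oger \cite{DHR} obtained $H^2$ solutions in all dimensions for uniformly Lipschitz data, see also \cite{Dabrock} for colored noise. They solve a viscous equation by an abstract existence theorem for variational SPDEs, prove a maximum principle for the gradient, and then remove the viscosity. Recently Wu and Zhang \cite{WZ} treated $H^1$ data in dimensions $N\geq2$ for a related equation with noise coefficient $H^{1/2}$. They first take a Galerkin limit at fixed viscosity, then derive an area estimate, and then take a second limit.

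In this paper we prove the theorem of \cite{HRR} with a single limit. The area estimate and the maximum principle require nonlinear test functions, which a Galerkin scheme does not admit, and so they call for an intermediate viscous problem. Our observation is that neither is needed. The estimate for the Dirichlet energy survives the Fourier projection. It controls the mean curvature term without any viscosity, and it implies all the bounds that are required of a solution.

The individual ingredients have precedents. That the Dirichlet energy is a supermartingale whose dissipation controls the mean curvature term was shown for $H^2$ solutions in \cite[Proposition 5.1]{DHR}, sharpening \cite[Proposition 4.1]{HRR}. We obtain the part that we need by an argument familiar from elliptic equations of Cordes type \cite{Talenti}. Deducing strong convergence from a curvature bound by integration by parts goes back to Evans and Spruck \cite{ES4}, and is also the basis of \cite{HRR}. The quantitative form used here is essentially that of \cite{WZ}, written with an identity that is classical for minimal graphs, see e.g.\ \cite{CK}. Finally, we pass to the limit in the stochastic integral by averaging the integrand in time, a variant of the device in \cite{Ben} and \cite[Lemma 2.1]{DGT}. All these steps are proved below, and only textbook results are quoted.

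\section{Mathematical framework and main result}

We fix $T>0$ and put $Q=(0,T)\times\mt$. The norm and scalar product of $L^2=L^2(\mt)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $z\in H^1=H^1(\mt)$ we set
\[
\cL z=H(\nabla z)\diver\bigg(\frac{\nabla z}{H(\nabla z)}\bigg)
\]
whenever the distributional divergence is a function. If $z$ is smooth, then
\begin{equation}\label{eq:chain}
\nabla H(\nabla z)=\D^2z\,w,\qquad \Delta z-\cL z=w\cdot \D^2z\,w,\qquad\text{where } w=\frac{\nabla z}{H(\nabla z)}.
\end{equation}
Here $\nabla H(\nabla z)$ is the gradient of the composite function. The It\^o--Stratonovich correction in \eqref{eq:strat} is therefore $\frac12(\Delta u-\cL u)$, and the equation to be solved is
\begin{equation}\label{eq:ito}
\dif u=\tfrac12(\Delta u+\cL u)\,\dif t+H(\nabla u)\,\dif W.
\end{equation}
We use the solution concept of \cite[Definition 2.1]{HRR}.

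\begin{defin}\label{def:sol}
Given a Borel probability measure $\Lambda$ on $H^1$, a \emph{weak martingale solution} of \eqref{eq:ito} with initial law $\Lambda$ consists of
\begin{enumerate}
\item a stochastic basis $(\Omega,\mf,(\mf_t),\PP)$ satisfying the usual conditions,
\item a real $(\mf_t)$-Wiener process $W$,
\item a predictable process $u\in L^2(\Omega\times[0,T];H^1)$,
\end{enumerate}
such that
\begin{enumerate}\setcounter{enumi}{3}
\item $\E\esssup_{t\leq T}\int_{\mt}H(\nabla u)\,\dif x<\infty$,
\item $v=\diver\big(\nabla u/H(\nabla u)\big)$ is a function and $\E\int_Q v^2H(\nabla u)\,\dif x\,\dif t<\infty$,
\item for some $\mf_0$-measurable $u_0$ with law $\Lambda$, all $\varphi\in C^\infty(\mt)$ and a.e.\ $t$, almost surely
\begin{equation}\label{eq:weak}
\langle u(t)-u_0,\varphi\rangle=\frac12\int_0^t\big(\langle\cL u,\varphi\rangle-\langle\nabla u,\nabla\varphi\rangle\big)\dif s+\int_0^t\langle H(\nabla u),\varphi\rangle\,\dif W.
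\end{equation}
\end{enumerate}
\end{defin}

\begin{thm}\label{thm:main}
Let $N\geq1$ and let $\Lambda$ be a Borel probability measure on $H^1$ with
\begin{equation}\label{eq:data}
K:=\int_{H^1}\|\nabla z\|^2\,\dif\Lambda(z)<\infty.
\end{equation}
Then \eqref{eq:ito} has a weak martingale solution with initial law $\Lambda$, where \textup{(iii)} holds for $u-u_0$, and hence for $u$ itself if $\int\|z\|^2\,\dif\Lambda(z)<\infty$. Its paths are continuous in $L^2$, and
\begin{gather}
\E\|\nabla u(t)\|^2+\frac12\,\E\int_0^t\|\cL u\|^2\,\dif s\leq K\qquad\text{for all }t\in[0,T],\label{eq:energy}\\
\E\sup_{t\leq T}\|\nabla u(t)\|\leq2\sqrt K.\label{eq:sup}
\end{gather}
\end{thm}

\begin{rem}
The case $N=2$ is \cite[Theorem 2.3]{HRR}. There \eqref{eq:data} is the only stated hypothesis, but integrability of the height of the initial graph is used tacitly \cite[Proposition 4.2, Corollary 5.2]{HRR}. Without it, (iii) cannot hold for $u$ itself. Indeed, (iii)--(v) and \eqref{eq:weak} with $\varphi=1$ imply $\E|\langle u_0,1\rangle|<\infty$, which fails if $u_0$ is a Cauchy distributed constant, although then $K=0$. One must either assume a moment of the height or read (iii) for $u-u_0$. Theorem \ref{thm:main} covers both readings.
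\end{rem}

Since $1\leq H(p)\leq1+|p|$, the bound \eqref{eq:sup} implies (iv), and \eqref{eq:energy} implies (v) because $v^2H\leq|\cL u|^2$. This is why the area needs no separate treatment. In Section \ref{sec:galerkin} we estimate the energy of the Galerkin approximations. In Subsection \ref{sec:compact} we apply the classical Skorokhod theorem, with the energy as an additional real variable. The energies are then bounded along almost every sequence of paths, so the convergence of the nonlinear terms becomes a deterministic question. The stochastic integral is identified in Subsection \ref{sec:ident}. Only bounded functionals appear there, so no higher moments are required.

\begin{rem}
If the noise in \eqref{eq:strat} is multiplied by $\sqrt\rho$, the It\^o drift becomes $\cL u+\frac\rho2(\Delta u-\cL u)$. The drift in \eqref{eq:itoformula} below is then at most
\[
-2\langle\Delta z,\cL z\rangle+\rho\big(\|\nabla H(\nabla z)\|^2-\langle\Delta z,\Delta z-\cL z\rangle\big),\qquad z=u^n(t).
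\]
The proof goes through, with other constants, whenever this is at most $-c\|\cL z\|^2$ for some $c>0$. By Lemma \ref{lem:coercive} this holds in every dimension for $\rho<2$, the range in \cite[Remark 2.4]{HRR}. For $N=2$ it holds for all $\rho$. Indeed, by \eqref{eq:chain} and the Cayley--Hamilton theorem the coefficient of $\rho$ equals $-\int|w|^2\det\D^2z\,\dif x$. This vanishes, since the integrand is the pullback under $\nabla z$ of a $2$-form on $\R^2$ and hence exact. Cancellations of this kind are used in \cite[Proposition 5.1]{HRR} and \cite{WZ}.
\end{rem}

\section{Galerkin approximation}\label{sec:galerkin}

The energy estimate comes from the following two inequalities.

\begin{lemma}\label{lem:coercive}
Every $z\in C^\infty(\mt)$ satisfies
\[
\|\nabla H(\nabla z)\|\leq\|\Delta z\|,\qquad\|\cL z\|^2\leq2\langle\Delta z,\cL z\rangle.
\]
\end{lemma}

\begin{proof}
Two integrations by parts give $\|\D^2z\|=\|\Delta z\|$. Since $|w|\leq1$ in \eqref{eq:chain}, both $\|\nabla H(\nabla z)\|$ and $\|\Delta z-\cL z\|$ are at most $\|\Delta z\|$. Expanding the square in $\|\Delta z-\cL z\|^2\leq\|\Delta z\|^2$ gives the second claim.
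\end{proof}

Let $V_n$ be the space of real trigonometric polynomials of degree at most $n$. The $L^2$-orthogonal projection $P_n$ onto $V_n$ commutes with derivatives and is a contraction on every $H^s$. Take a stochastic basis carrying a Wiener process $W$ and an $\mf_0$-measurable $u_0$ with law $\Lambda$, and consider the equation
\begin{equation}\label{eq:galerkin}
\dif u^n=\tfrac12(\Delta u^n+P_n\cL u^n)\,\dif t+P_nH(\nabla u^n)\,\dif W,\qquad u^n(0)=P_nu_0,
\end{equation}
in the finite dimensional space $V_n$. Its coefficients are smooth. They grow at most linearly, because $\|\cL z\|\leq2\|\Delta z\|$ and $\|H(\nabla z)\|^2=1+\|\nabla z\|^2$. Hence \eqref{eq:galerkin} has a unique continuous adapted solution on $[0,T]$. For a path $z$ we write
\[
\cE_t(z)=\|\nabla z(t)\|^2+\frac12\int_0^t\|\cL z\|^2\,\dif s,\qquad\cE^*(z)=\sup_{t\leq T}\cE_t(z).
\]

\begin{prop}\label{prop:energy}
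For all $n\in\mathbb N$, $t\in[0,T]$ and $R>0$,
\[
\E\,\cE_t(u^n)\leq K,\qquad\PP\big(\cE^*(u^n)\geq R\big)\leq K/R.
\]
\end{prop}

\begin{proof}
By the It\^o formula in $V_n$,
\begin{equation}\label{eq:itoformula}
\begin{split}
\dif\|\nabla u^n\|^2={}&\big(\|P_n\nabla H(\nabla u^n)\|^2-\|\Delta u^n\|^2-\langle\Delta u^n,\cL u^n\rangle\big)\dif t\\
&-2\langle\Delta u^n,H(\nabla u^n)\rangle\,\dif W.
\end{split}
\end{equation}
Lemma \ref{lem:coercive} bounds the drift from above by $-\frac12\|\cL u^n\|^2$. Therefore
\[
0\leq\cE_t(u^n)\leq Y(t):=\|\nabla u_0\|^2-2\int_0^t\langle\Delta u^n,H(\nabla u^n)\rangle\,\dif W.
\]
Thus $Y$ is a nonnegative continuous local martingale with $\E Y(0)=K$, and hence a supermartingale. It follows that $\E Y(t)\leq K$ and, by the maximal inequality, that $\PP(\sup_{t\leq T}Y(t)\geq R)\leq K/R$.
\end{proof}

\section{Passage to the limit}

\subsection{Compactness}\label{sec:compact}

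We work in the separable Banach space
\[
\mathcal X=C([0,T];L^2)\times C([0,T])\times\R.
\]

\begin{prop}\label{prop:tight}
The laws of $\big(u^n,W,\cE^*(u^n)\big)$, $n\in\mathbb N$, are tight on $\mathcal X$.
\end{prop}

\begin{proof}
In view of Proposition \ref{prop:energy}, only the first component needs an argument. Fix $R>0$, let $\tau=T\wedge\inf\{t:\cE_t(u^n)\geq R\}$ and put $y=u^n(\cdot\wedge\tau)$. With constants $C_R$ independent of $n$ we have
\[
\int_0^\tau\|\Delta u^n+P_n\cL u^n\|_{H^{-1}}^2\,\dif s\leq C_R,\qquad\|H(\nabla u^n)\|^2\leq1+R\quad\text{on }[0,\tau).
\]
The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities, applied to the two terms in \eqref{eq:galerkin}, give
\[
\E\|y(t)-y(s)\|_{H^{-1}}^4\leq C_R|t-s|^2.
\]
By Kolmogorov's theorem \cite[Theorem I.2.1]{RY}, such a bound controls the fourth moment of every H\"older seminorm of order less than $1/4$. So $\E[y]^4\leq C_R$, where $[\,\cdot\,]$ is the seminorm of $C^{1/8}([0,T];H^{-1})$. For $S>0$ let
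\[
B=\Big\{z\in C([0,T];L^2):\ \|z(0)\|\leq R,\ \sup_{t\leq T}\|\nabla z(t)\|^2\leq R,\ [z]\leq S\Big\}.
\]
Since $y=u^n$ on $\{\cE^*(u^n)<R\}$, we obtain
\[
\PP(u^n\notin B)\leq\PP(\|u_0\|>R)+K/R+C_R/S^4,
\]
which is small uniformly in $n$ if first $R$ and then $S$ is chosen large. The inequalities $\|f\|_{H^1}\leq C(\|\nabla f\|+\|f\|_{H^{-1}})$ and $\|f\|^2\leq\|f\|_{H^1}\|f\|_{H^{-1}}$ show that the paths in $B$ are uniformly bounded in $H^1$ and equicontinuous in $L^2$. By the theorems of Rellich and Arzel\`a--Ascoli, $B$ is relatively compact in $C([0,T];L^2)$.
\end{proof}

By the theorems of Prokhorov and Skorokhod \cite[Theorems 5.1 and 6.7]{Bill}, a tight sequence of laws on a Polish space has a subsequence that is realized by almost surely convergent random variables. Along a subsequence we thus find, on a complete probability space $(\tilde\Omega,\tilde\mf,\tilde\PP)$, copies $(\tilde u^n,\tilde W^n,\tilde e^n)$ of $(u^n,W,\cE^*(u^n))$ that converge a.s.\ in $\mathcal X$ to some $(\tilde u,\tilde W,\tilde e)$. The subspace $C([0,T];V_n)$ is closed and $\cE^*$ is continuous on it. So by equality of laws, $\tilde u^n\in C([0,T];V_n)$ and $\tilde e^n=\cE^*(\tilde u^n)$ a.s. Convergent real sequences are bounded. After removing a null set we therefore have, everywhere on $\tilde\Omega$,
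\begin{equation}\label{eq:as}
\tilde u^n\to\tilde u\ \text{ in }C([0,T];L^2),\qquad\tilde W^n\to\tilde W\ \text{ in }C([0,T]),\qquad\sup_n\cE^*(\tilde u^n)<\infty.
\end{equation}
The following deterministic lemma can now be applied path by path.

\begin{lemma}\label{lem:det}
Let $z^n\in C([0,T];C^2(\mt))$ converge to $z$ in $C([0,T];L^2)$, and assume that $\sup_n\cE^*(z^n)<\infty$. Then $z(t)\in H^1$ for all $t$, $\diver\big(\nabla z/H(\nabla z)\big)\in L^2(Q)$, and
\[
H(\nabla z^n)\to H(\nabla z)\ \text{ in }L^2(0,T;L^1),\qquad\cL z^n\rightharpoonup\cL z\ \text{ in }L^2(Q).
\]
Moreover, $\cE_t(z)\leq\liminf_n\cE_t(z^n)$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The gradients $\nabla z^n(t)$ are bounded in $L^2$, uniformly in $n$ and $t$. Hence $\nabla z^n(t)\rightharpoonup\nabla z(t)$ in $L^2$ for every $t$, and $\nabla z^n\rightharpoonup\nabla z$ in $L^2(Q)$. Write $H_n=H(\nabla z^n)$ and $w_n=\nabla z^n/H_n$, and let $\nu_n=(-w_n,1/H_n)$ be the unit normal of the graph. Define $H$, $w$ and $\nu$ in the same way from $z$. Since $H_n\nu_n-H\nu=(\nabla z-\nabla z^n,0)$,
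\[
\nabla(z^n-z)\cdot(w_n-w)=(H_n\nu_n-H\nu)\cdot(\nu_n-\nu)=\frac{H_n+H}{2}\,|\nu_n-\nu|^2.
\]
We use $H_n,H\geq1$ and integrate by parts in the term containing $w_n$. This gives
\[
\int_Q|\nu_n-\nu|^2\leq-\int_Q(z^n-z)\diver w_n-\int_Q\nabla(z^n-z)\cdot w.
\]
The first term on the right tends to zero because $z^n\to z$ in $L^2(Q)$, while $|\diver w_n|\leq|\cL z^n|$ is bounded in $L^2(Q)$. The second tends to zero by weak convergence. Thus
\begin{equation}\label{eq:normals}
w_n\to w\quad\text{and}\quad1/H_n\to1/H\qquad\text{in }L^2(Q).
\end{equation}
As $1/H>0$ a.e., it follows that $H_n\to H$ in measure. The sequence $(H_n)$ is bounded in $L^\infty(0,T;L^2)$. So it converges in $L^1(Q)$ by Vitali's theorem, and then in $L^2(0,T;L^1)$ by interpolation.

Let $f$ be the weak $L^2(Q)$ limit of a subsequence of $(\cL z^n)$. By \eqref{eq:normals} we may pass to the limit in $\diver w_n=\cL z^n/H_n$ in the sense of distributions, and we get $\diver w=f/H$. Hence $\diver w\in L^2(Q)$ and $f=\cL z$, so the whole sequence converges weakly to $\cL z$. The last claim follows from the weak lower semicontinuity of norms.
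\end{proof}

\subsection{Identification of the limit}\label{sec:ident}

Let $(\tilde\mf_t)$ be the usual augmentation of the filtration generated by $(\tilde u,\tilde W)$. For $s<t$ the increment $\tilde W^n(t)-\tilde W^n(s)$ has law $\mathcal N(0,t-s)$ and is independent of the restriction of $(\tilde u^n,\tilde W^n)$ to $[0,s]$. Both properties are preserved in the limit \eqref{eq:as}. Since $\tilde W$ is continuous, the independence extends to the augmented filtration, so $\tilde W$ is an $(\tilde\mf_t)$-Wiener process.

By Lemma \ref{lem:det}, $\tilde u$ takes values in $H^1$. It is predictable, being the pointwise limit in $H^1$ of the continuous adapted processes $P_k\tilde u$. Likewise its mean curvature is jointly measurable, being for a.e.\ $(\omega,t)$ the limit in $L^2$ of $\diver P_k\big(\nabla\tilde u/H(\nabla\tilde u)\big)$. Since $P_nu_0\to u_0$, the variable $\tilde u_0:=\tilde u(0)$ has law $\Lambda$.

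\begin{prop}\label{prop:equation}
The triple $(\tilde u,\tilde u_0,\tilde W)$ satisfies \eqref{eq:weak} a.s., for every $t\in(0,T]$ and every $\varphi\in C^\infty(\mt)$.
\end{prop}

\begin{proof}
On any stochastic basis, a predictable process $h$ with paths in $L^2(0,t)$ satisfies
\begin{equation}\label{eq:trunc}
\E\bigg[1\wedge\Big|\int_0^th\,\dif W\Big|^2\bigg]\leq2\,\E\Big[1\wedge\|h\|_{L^2(0,t)}^2\Big].
\end{equation}
Indeed, let $\sigma=t\wedge\inf\{s:\int_0^sh^2\,\dif r\geq1\}$. By the It\^o isometry the left-hand side is at most $\PP(\sigma<t)+\E\int_0^\sigma h^2\,\dif s$, and each of these terms is at most $\E[1\wedge\|h\|^2_{L^2(0,t)}]$.

All terms in \eqref{eq:weak} depend continuously in probability on $\varphi\in H^1$. We may therefore assume that $\varphi$ is a trigonometric polynomial. For a path $z$ put
\begin{align*}
M(z)&=\langle z(t)-z(0),\varphi\rangle-\frac12\int_0^t\big(\langle z,\Delta\varphi\rangle+\langle\cL z,\varphi\rangle\big)\dif s,\\
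g(z)&=\langle H(\nabla z(\cdot)),\varphi\rangle\in L^2(0,t).
\end{align*}
Once $\varphi\in V_n$, equation \eqref{eq:galerkin} gives $M(u^n)=\int_0^tg(u^n)\,\dif W$. We have to prove the same identity for $(\tilde u,\tilde W)$. By \eqref{eq:as} and Lemma \ref{lem:det}, everywhere on $\tilde\Omega$,
\begin{equation}\label{eq:Mg}
M(\tilde u^n)\to M(\tilde u),\qquad g(\tilde u^n)\to g(\tilde u)\ \text{ in }L^2(0,t).
\end{equation}

For $m\in\mathbb N$ let $t_j=jt/m$. Given $h\in L^2(0,t)$ and $\beta\in C([0,T])$, let $h_j$ be the mean of $h$ over $(t_{j-1},t_j)$, and set
\[
\Pi_mh=\sum_{j=1}^{m-1}h_j\mathbf 1_{(t_j,t_{j+1}]},\qquad S_m(h,\beta)=\sum_{j=1}^{m-1}h_j\big(\beta(t_{j+1})-\beta(t_j)\big).
\]
The operators $\Pi_m$ are contractions on $L^2(0,t)$. We have $\Pi_mh\to h$ in $L^2(0,t)$ for continuous $h$, and hence for all $h$. The map $S_m$ is continuous, and $S_m(h,W)=\int_0^t\Pi_mh\,\dif W$ for predictable $h$. So \eqref{eq:trunc} yields, for large $n$,
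\[
\E\Big[1\wedge\big|M(u^n)-S_m(g(u^n),W)\big|^2\Big]\leq2\,\E\Big[1\wedge\|g(u^n)-\Pi_mg(u^n)\|_{L^2(0,t)}^2\Big].
\]
This inequality involves only the law of $(u^n,W)$, so it holds for $(\tilde u^n,\tilde W^n)$. By \eqref{eq:as}, \eqref{eq:Mg} and dominated convergence it holds for $(\tilde u,\tilde W)$ as well. There the right-hand side tends to zero as $m\to\infty$, and thus $S_m(g(\tilde u),\tilde W)\to M(\tilde u)$ in probability. On the other hand, \eqref{eq:trunc} on the new basis shows that
\[
S_m(g(\tilde u),\tilde W)=\int_0^t\Pi_mg(\tilde u)\,\dif\tilde W\to\int_0^tg(\tilde u)\,\dif\tilde W\qquad\text{in probability.}
\]
The two limits agree, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have shown that $\tilde u$ is predictable in $H^1$ and continuous in $L^2$, and that (i), (ii) and (vi) of Definition \ref{def:sol} hold. Lemma \ref{lem:det}, Fatou's lemma and Proposition \ref{prop:energy} give $\tilde\E\,\cE_t(\tilde u)\leq K$ and
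\[
\tilde\E\sup_{t\leq T}\|\nabla\tilde u(t)\|\leq\liminf_n\E\sqrt{\cE^*(u^n)}\leq\int_0^\infty\Big(1\wedge\frac K{r^2}\Big)\dif r=2\sqrt K.
\]
These are \eqref{eq:energy} and \eqref{eq:sup}, which imply (v) and (iv). Finally, \eqref{eq:weak} with $\varphi=1$ and \eqref{eq:energy} yield
\[
\tilde\E\langle\tilde u(t)-\tilde u_0,1\rangle^2\leq\frac T2\,\tilde\E\int_0^T\|\cL\tilde u\|^2\,\dif s+2\,\tilde\E\int_0^T\|H(\nabla\tilde u)\|^2\,\dif s\leq T(2+3K).
\]
Since also $\tilde\E\|\nabla(\tilde u(t)-\tilde u_0)\|^2\leq4K$, the Poincar\'e inequality shows that $\tilde u-\tilde u_0\in L^2(\tilde\Omega\times[0,T];H^1)$. If $\int\|z\|^2\,\dif\Lambda(z)<\infty$, then $\tilde u_0\in L^2(\tilde\Omega;H^1)$, and so $\tilde u$ belongs to this space too.
\end{proof}

\end{document}
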